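# Functional inverse Santaló inequalities: level sets, equality cases and entropy–transport

Claude

*Autonomous unpublished manuscript*

**Abstract.** For an even convex function $V$ on $\mathbb R^n$, we show that $\{V(x)+V^*(p)\le h\}$ has volume at least $(4h)^n/n!$ for every $h>0$, and contains symplectic balls of every capacity below $4h$. The even functional Mahler inequality is the Laplace transform of this bound. We determine all equality cases of the even and the general functional Mahler inequalities in every dimension, and prove linear stability in the general case. We also extend the symmetric entropy–transport inequality to Rényi entropies, with the sharp constant.

## 1. Introduction

Let $\mathcal F$ be the set of proper lower semicontinuous convex functions on $\mathbb R^n$, and let $V^*$ denote the Legendre transform. Put
$$Z(V)=\int e^{-V},\qquad \mathcal P(V)=Z(V)Z(V^*),\qquad W_V(x,p)=V(x)+V^*(p).$$
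Let $\mathcal C$ be the set of $V\in\mathcal F$ with $Z(V),Z(V^*)\in(0,\infty)$. Equivalently, $0$ is interior to both $\operatorname{dom}V$ and $\operatorname{dom}V^*$; both functions then grow at least linearly. Let $\mathcal C_s$ be the set of even $V\in\mathcal C$ with $V(0)=0$. We write $I_K$, $h_K$ and $\|\cdot\|_K$ for the convex indicator, support function and gauge of $K$.

### Previous results

The functional Mahler inequalities are
$$\mathcal P(V)\ge e^n\quad(V\in\mathcal C),\qquad\qquad \mathcal P(V)\ge4^n\quad (V\in\mathcal C_s).\tag{1}$$
Gozlan [G] showed that they are equivalent to the entropy–transport inequalities
$$\operatorname{Ent}(\eta_1)+\operatorname{Ent}(\eta_2)\le-n\log(ce^2)+\mathcal T(\nu_1,\nu_2),\tag{2}$$
with $c=e$ in general and $c=4$ for symmetric measures. Here $\eta_i=e^{-V_i}dx$ are log-concave probability measures whose densities are essentially continuous, that is, vanish $\mathcal H^{n-1}$-a.e. on the boundary of the support. Moreover $\nu_i=(\nabla V_i)_\#\eta_i$, $\operatorname{Ent}(\eta)=\int\log\frac{d\eta}{dx}\,d\eta$, and
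$$\mathcal T(\nu_1,\nu_2)=\inf_{f\in\mathcal F}\Big(\int f\,d\nu_1+\int f^*d\nu_2\Big).$$

Fradelizi, Gozlan and Zugmeyer [FGZ] gave a transport proof of (2) for $n=1$ and revisited the unconditional case. In these cases (1) is due to Fradelizi and Meyer [FM1, FM2]. After the three-dimensional results [IS, CLXX], the geometric Mahler conjectures were settled in 2026 preprints of OpenAI:

* **(M1)** [O1, Theorem 1.1] If $K\subset\mathbb R^n$ is an origin-symmetric convex body, then $|K||K^\circ|\ge4^n/n!$. Equality holds exactly for linear images of Hanner polytopes.
* **(M2)** [O2, Theorem 1.1] If $K\subset\mathbb R^n$ is a convex body, then $\min_z|K||(K-z)^\circ|\ge(n+1)^{n+1}/(n!)^2$. Equality holds exactly for simplices.

In addition, [O3] shows that $\operatorname{int}K\times \operatorname{int}K^\circ$ has Gromov width $4$ for symmetric $K$.

In [O1, O2], inequalities (1) and (2) are deduced for all $n$ by the argument of [FM1], which uses bodies of dimension tending to infinity. As [O1] points out, this argument does not classify the extremal functions. To my knowledge, the extremals were known only in special cases: dimension one [FM1, FM2], unconditional functions [FGMR], and even functions in the plane [FN].

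### New results

Equip $\mathbb R^{2n}$ with the symplectic form $\omega_0=\sum dx_j\wedge dp_j$.

**Theorem A (level sets).** *Let $V\in\mathcal C_s$. For all $R,\varepsilon>0$ there is a symplectic embedding $\Phi:\{|\zeta|<R\}\to\mathbb R^{2n}$ with*
$$W_V(\Phi(\zeta))\le\tfrac\pi4|\zeta|^2+\varepsilon .$$
*Consequently, for every $h>0$,*
$$\big|\{(x,p):V(x)+V^*(p)\le h\}\big|\ge\frac{(4h)^n}{n!}.\tag{3}$$

For $V=\|\cdot\|_1$, equality holds in (3) for all $h$. The even inequality in (1), applied to all multiples of $V$, compares only the Laplace transforms of the two sides of (3). By (3), the exponential can be replaced by any nonincreasing $g\ge0$:
$$\iint g\big(V(x)+V^*(p)\big)\,dx\,dp\ge\frac{4^n}{(n-1)!}\int_0^\infty g(h)h^{n-1}dh .$$
The special case $V=\|\cdot\|_K$ of Theorem A gives the inequality in (M1) and the lower bound of [O3]. Neither result is used in its proof.

**Theorem B (even extremals).** *A function $V\in\mathcal C_s$ satisfies $\mathcal P(V)=4^n$ if and only if, after an invertible linear change of variables,*
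$$V(x',x'')=I_M(x')+\|x''\|_K,\qquad (x',x'')\in\mathbb R^j\times\mathbb R^{n-j},$$
*where $0\le j\le n$ and $M,K$ are Hanner polytopes.*

**Theorem C (general case).** *Let $V\in\mathcal C$, and let $\eta,\eta^*$ be the probability measures with densities proportional to $e^{-V},e^{-V^*}$. Put $\ell=2-\frac1n\big(\int V d\eta+\int V^*d\eta^*\big)$.*

1. *We have $\ell>0$ and $\mathcal P(V)\ge(e^\ell/\ell)^n\ge e^n$.*
2. *$\mathcal P(V)=e^n$ if and only if, after an invertible linear change of variables, $V(x)=\mathrm{const}+\sum x_i+I_{[-1,\infty)^n}(x)$.*
3. *If $\mathcal P(V)\le(1+\delta)e^n$, then $\eta$ is within total variation distance $C_n\delta$ of an invertible affine image of the product of $n$ exponential laws. The constant $C_n$ depends only on $n$.*

For the last theorem, let $\mathcal T_s$ be defined like $\mathcal T$, with the infimum restricted to even $f$. The two costs agree on symmetric measures, since replacing $f$ by its even part does not increase the sum of the integrals.

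**Theorem D (entropy–transport).**

1. *Let $s>0$ and $q=1+1/s$. Let $\rho$ be a compactly supported probability density on $\mathbb R^n\times\mathbb R^n$ with $\rho^q$ Lipschitz. Let $\nu_1,\nu_2$ be the laws under $\rho$ of the two components of $S=(S_1,S_2)=-\nabla(\rho^q)/\rho$. Then*
$$\mathcal T_s(\nu_1,\nu_2)\ge c_{n,s}\Big(\int\rho^q\Big)^{2+s/n},\tag{4}$$
*with the optimal constant*
$$c_{n,s}=4n(n+s+1)\Big[\frac{\Gamma(s+1)}{\Gamma(n+s+1)}\Big(\frac{n+s+1}{s+1}\Big)^s\Big]^{1/n}.$$
2. *Both inequalities (2) are always strict.*

At the endpoint $q=1$, (4) reads $\mathcal T_s\ge4en\,e^{\operatorname{Ent}(\rho)/n}$. For $\rho=\eta_1\otimes\eta_2$ this is the scale-invariant form of the symmetric inequality (2). In (4), $\rho$ need not be a product, log-concave or symmetric.

**Dependencies and credit.** Theorems A and D(1) do not depend on (M1) or (M2). Theorem B uses (M1) only in its last step. Theorem C uses (M2) only in dimension $n+1$.

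The conformal map $F$ below is due to Gross [Gr]. Its use for Mahler's problem comes from [O1, O3], and the realization of a Kähler form in phase space by integrating in one real direction comes from [O3]. We also use Moser's deformation method [Mo], Klartag's cone formulation of the volume product [K], and the transport method of [CNV]. The main new ingredients are a plurisubharmonic potential built from the perspective function of $V$, the exact identity (6), and the tangent-line argument (10).

## 2. Approximation

Call $V\in\mathcal C_s$ *regular* if it is finite and smooth with $\nabla^2V\ge c\,\mathrm{Id}$ for some $c>0$. Then $V^*$ is finite and smooth, and $\nabla V^*=(\nabla V)^{-1}$.

Every $V\in\mathcal C_s$ is an epigraphical limit of regular functions $V_k$. To construct them, take Moreau envelopes, mollify with narrow even kernels, subtract the value at $0$, and add $|x|^2/k$. Then $V_k^*\to V^*$ epigraphically as well. The following standard facts hold for both sequences [RW, Theorems 7.17 and 11.34; R, Theorem 24.5].

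* **(E1)** $V_k\to V$ locally uniformly in $\operatorname{int}\operatorname{dom}V$, and $\liminf V_k(x_k)\ge V(x)$ whenever $x_k\to x$.
* **(E2)** If $x_k\to x\in\operatorname{int}\operatorname{dom}V$, then $\nabla V_k(x_k)$ is bounded and its cluster points lie in $\partial V(x)$.

Since $V_k$ and $V_k^*$ are uniformly bounded near $0$, conjugation and dominated convergence also give:

* **(E3)** $W_{V_k}(z)\ge c|z|-C$ uniformly in $k$, and $\mathcal P(V_k)\to\mathcal P(V)$.

## 3. The construction for regular functions

Throughout this section $V$ is regular. We write $z=x+iy\in\mathbb C^n$ and $d^cu(v)=-du(iv)$, so that $dd^c|z|^2=4\omega_0$.

### 3.1. The planar map

On the closed unit disc put
$$F(\xi)=\frac8{\pi^2}\sum_{j\ge0}\frac{\xi^{2j+1}}{(2j+1)^2},\qquad G=\xi F'=\frac8{\pi^2}\operatorname{artanh}\xi,\qquad A=\frac1G,\qquad B=FA .$$
The function $A$ is odd and $B$ is even. Both $\xi A=1/F'$ and $B$ are holomorphic in the open disc $\mathbb D$, with $B(0)=1$. They extend holomorphically across the unit circle except at $\pm1$, where they tend to $0$.

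**Lemma 1.**

1. *$\operatorname{Re}B\ge|\xi A|/2>0$ on $\overline{\mathbb D}\setminus\{\pm1\}$.*
2. *For $\xi=e^{i\theta}$ with $0<\theta<\pi$, we have $\operatorname{Re}F=t:=1-2\theta/\pi$, $\operatorname{Im}G=2/\pi$, and $|\operatorname{Re}A|\le\operatorname{Re}B$.*
3. *For $\frac12\le r\le1$, the functions $|A'(re^{i\theta})|+|B'(re^{i\theta})|$ have a common integrable majorant in $\theta$.*

*Proof.* The reciprocal of $1+\xi F''/F'$ is
$$(1-\xi^2)\frac{\operatorname{artanh}\xi}{\xi}=1-\sum_{j\ge1}\frac{2\xi^{2j}}{4j^2-1}.$$
It has positive real part in $\mathbb D$, because $\sum_{j\ge1}2/(4j^2-1)=1$. By the classical convexity criterion [D, §2.5], $F$ maps each disc $r\mathbb D$, $r<1$, univalently onto a convex domain. The outer normal at the boundary point $F(\xi)$ is $G/|G|$. Hence
$$\operatorname{Re}B(\xi)=\max_{|\xi'|\le|\xi|}\operatorname{Re}\big(F(\xi')A(\xi)\big).$$
By continuity this also holds for $|\xi|=1$, $\xi\neq\pm1$.

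The series gives $|F(\xi)|\ge(16/\pi^2-1)|\xi|\ge|\xi|/2$. So $F(r\mathbb D)\supset\frac r2\mathbb D$, which proves (1). Since $F(\pm1)=\pm1$, we also obtain $|\operatorname{Re}A|\le\operatorname{Re}B$ on the circle. The rest of (2) follows from $\partial_\theta F=iG$ and
$$\operatorname{artanh}e^{i\theta}=\tfrac12\log\cot\tfrac\theta2+\tfrac{i\pi}4.$$

Finally, $A'=-\frac8{\pi^2}A^2/(1-\xi^2)$ and $B'=1/\xi+FA'$. Near $\xi=1$ these are $O(1/(d\log^2d))$, where $d=|1-\xi|\ge|\theta|/2$. They are therefore $O(1/(|\theta|\log^2|\theta|))$, which is integrable. The point $-1$ is symmetric. ∎

### 3.2. Potentials and an exact identity

For $z\in\mathbb C^n$ and $0<|\xi|\le1$, $\xi\ne\pm1$, set
$$X=\frac{\operatorname{Re}(zA)}{\operatorname{Re}B}=ax+by,\qquad a=\frac{\operatorname{Re}A}{\operatorname{Re}B},\qquad b=-\frac{\operatorname{Im}A}{\operatorname{Re}B},\qquad P=\nabla V(X).$$
By Lemma 1, $|a|,|b|\le2/|\xi|$. For $0<r<1$ define, with $\xi=re^{i\theta}$,
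$$U_r(z)=\frac1{2\pi}\int_0^{2\pi}(\operatorname{Re}B)\,V(X)\,d\theta,\qquad \omega_r=dd^cU_r,\qquad H_r=-r\,\partial_rU_r .$$
The perspective function $\widetilde V(x,\tau)=\tau V(x/\tau)$ is convex on $\{\tau>0\}$. So the integrand, which equals $\widetilde V(\operatorname{Re}(zA),\operatorname{Re}B)$, is plurisubharmonic in $(z,\xi)$.

We write $\langle\cdot\rangle$ for the mean over the **upper unit semicircle** $\xi=e^{i\theta}$, $0<\theta<\pi$. On this arc, Lemma 1(2) and the symmetry $\xi\mapsto-\bar\xi$ give
$$|a|\le1,\qquad b=\frac2\pi\frac{|A|^2}{\operatorname{Re}B}>0,\qquad a(\pi-\theta)=-a(\theta),\qquad b(\pi-\theta)=b(\theta).\tag{5}$$

**Lemma 2.** *There are diffeomorphisms $\Psi_r(z)=(x,p_r(z))$ of $\mathbb C^n$ onto $\mathbb R^{2n}$, $0<r\le1$, such that $\omega_r=\frac\pi2\Psi_r^*\omega_0$ for $r<1$, $\Psi_r\to\Psi_1$ in $C^1_{\rm loc}$ as $r\to1$, and $p_1=\langle P\rangle$. The forms $\omega_r$ are positive.*

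*Proof.* By symmetry of the Hessian,
$$dd^c\,V(ax+by)=(a^2+b^2)\sum_{j,k} \partial_{jk}V(X)\,dx_j\wedge dy_k.$$
Thus $\omega_r=\sum(M_r)_{jk}\,dx_j\wedge dy_k$, where
$$M_r(z)=\frac1{2\pi}\int_0^{2\pi}\frac{|A|^2}{\operatorname{Re}B}\,\nabla^2V(X)\,d\theta\ \ge\ c_r\,\mathrm{Id},\qquad c_r>0 .$$
This formula also defines $M_1$. The coefficients $a$, $b$ and $|A|^2/\operatorname{Re}B$ are bounded for $|\xi|\ge\frac12$, so $M_r\to M_1$ in $C^\infty_{\rm loc}$. Put
$$p_r(z)=\frac2\pi\int_0^1M_r(x+i\tau y)\,y\,d\tau.$$
For $b\ne0$,
$$\int_0^1\nabla^2V(ax+\tau by)\,y\,d\tau=\frac{\nabla V(ax+by)-\nabla V(ax)}b .$$
This identity, and its limit as $b\to0$, show that $\partial_yp_r=\frac2\pi M_r$ and that $\partial_xp_r$ is symmetric. Hence $\omega_r=\frac\pi2\Psi_r^*\omega_0$.

For fixed $x$, the map $y\mapsto p_r$ is the gradient of a smooth uniformly convex function. So $\Psi_r$ is a diffeomorphism.

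The integrand of $M_1$ is invariant under $\xi\mapsto-\xi$. By (5), we therefore have $p_1=\langle\nabla V(X)-\nabla V(ax)\rangle$. The second term has mean zero, because $\nabla V$ is odd and $a(\pi-\theta)=-a(\theta)$. ∎

**Lemma 3.** *On the upper unit semicircle, $X\to x$ as $\theta\to0$ and $X\to-x$ as $\theta\to\pi$. As $r\uparrow1$, $H_r$ decreases to*
$$H_1(z)=V(x)+\langle V^*(P)\rangle.\tag{6}$$
*Moreover $H_1\ge W_V\circ\Psi_1$, and $H_1(z)\ge c|z|^2$ for some $c>0$.*

*Proof.* Circle means of a subharmonic function are convex in $\log r$, so $H_r$ is nonincreasing in $r$. The gradient of $\widetilde V$ at $(\operatorname{Re}(zA),\operatorname{Re}B)$ is $(P,-V^*(P))$. By the Cauchy–Riemann equations and the symmetry $\xi\mapsto-\xi$,
$$H_r=-\frac1\pi\int_0^\pi\big[P\cdot\partial_\theta\operatorname{Im}(zA)-V^*(P)\,\partial_\theta\operatorname{Im}B\big]\,d\theta .$$
Since $X$ stays bounded, Lemma 1(3) shows that the limit $H_1$ is given by the same formula at $r=1$.

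At $r=1$ put $Q=\operatorname{Im}(zA)-X\operatorname{Im}B$. By the definition of $X$, we have $(z-FX)A=iQ$, that is, $z-FX=iGQ$. Taking real parts gives
$$x-tX=-\tfrac2\pi Q .$$
At both ends of the arc $A,B\to0$, so $Q\to0$. This gives the limits of $X$.

Now integrate by parts on compact subarcs and pass to the limit. We use $\partial_\theta V^*(P)=X\cdot\partial_\theta P$ and $\partial_\theta t=-2/\pi$. The boundary terms of the first integration vanish because $A,B\to0$. We obtain
$$\begin{aligned}H_1&=\frac1\pi\int_0^\pi\partial_\theta P\cdot Q\,d\theta=-\frac12\int_0^\pi\partial_\theta P\cdot(x-tX)\,d\theta\\&=-\frac12\Big[P\cdot x-tV^*(P)\Big]_0^\pi+\frac1\pi\int_0^\pi V^*(P)\,d\theta .\end{aligned}$$
The bracket equals $V(x)$ at $\theta=0$ and $-V(x)$ at $\theta=\pi$. This proves (6).

Jensen's inequality and $p_1=\langle P\rangle$ give $H_1\ge W_V\circ\Psi_1$. Finally, uniform convexity gives $V^*(\nabla V(X))\ge c|X|^2$, and $\langle|X|^2\rangle=\langle a^2\rangle|x|^2+\langle b^2\rangle|y|^2$. ∎

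### 3.3. Symplectic transport from the centre of the disc

**Lemma 4.** *For $0<r<1$ there is a smooth embedding $f_r:\mathbb C^n\to\mathbb C^n$ with $f_r^*\omega_r=\frac\pi2\omega_0$ and $H_r(f_r(\zeta))\le\frac\pi4|\zeta|^2$.*

*Proof.* On $\mathbb C^n\times\mathbb D$ define
$$u(z,w)=\frac1{2\pi}\int_0^{2\pi}\widetilde V\Big(\operatorname{Re}\frac{ze^{-i\theta}}{F'(we^{i\theta})},\ \operatorname{Re}B(we^{i\theta})\Big)d\theta .$$
This function is smooth and plurisubharmonic, and $u(z,r)=U_r(rz)$ for $0<r<1$. It is invariant under $(z,w)\mapsto(e^{i\phi}z,e^{-i\phi}w)$, an action generated by $\Theta=(iz,-iw)$.

Put $\Omega=dd^cu$ and $\mathcal H=d^cu(\Theta)$. Cartan's formula gives $d\mathcal H=-\iota_\Theta\Omega$. For real $w=r$ we have $\mathcal H=z\cdot\nabla_zu-r\partial_ru$. Writing $u_0=u(\cdot,0)$, we get
$$\mathcal H(z,0)=z\cdot\nabla u_0(z),\qquad \mathcal H(z,r)=H_r(rz)\quad(0<r<1).\tag{7}$$

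*Step 1: the central fibre.* The function $u_0(z)$ is the mean of $V(\frac{\pi^2}8\operatorname{Re}(ze^{-i\theta}))$. It is uniformly convex and invariant under the flow of $\Theta_0=iz$. For $0\le s\le1$ let
$$v_s=(1-s)\tfrac\pi8|z|^2+su_0,\qquad \lambda_s=d^cv_s.$$
The forms $d\lambda_s$ are symplectic, so we can define $Y_s$ by $\iota_{Y_s}d\lambda_s=-\partial_s\lambda_s$. Along a trajectory of $Y_s$, the derivative of $\lambda_s(\Theta_0)=z\cdot\nabla v_s$ is
$$(\partial_s\lambda_s)(\Theta_0)-d\lambda_s(\Theta_0,Y_s)=0 .$$
Since $z\cdot\nabla v_s\ge c|z|^2$ uniformly in $s$, trajectories stay bounded and the flow exists up to time $1$. By Cartan's formula, the pullback of $d\lambda_s$ under the flow is constant. So the time-one map $\psi$ satisfies
$$\psi^*dd^cu_0=\tfrac\pi2\omega_0,\qquad \mathcal H(\psi(\zeta),0)=\tfrac\pi4|\zeta|^2 .$$

*Step 2: moving the fibre.* The form $\Omega$ is positive on each fibre $\mathbb C^n\times\{r\}$, $0\le r<1$. Hence there is a unique smooth vector field $Y$ on $\mathbb C^n\times[0,1)$ that has $w$-component $1$ and is $\Omega$-orthogonal to the fibres. The form $\iota_Y\Omega$ vanishes on this hypersurface, so the flow of $Y$ preserves the forms on the fibres.

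The vector $\Theta+r\,iY$ is tangent to the fibre. Plurisubharmonicity therefore gives
$$d\mathcal H(Y)=\Omega(Y,\Theta)=-r\,\Omega(Y,iY)\le0 .$$
A trajectory starting at $r=0$ exists for a short time. By (7) and Lemma 3, $\mathcal H(z,r)\ge cr^2|z|^2$, so the trajectory cannot escape to infinity at a positive time. It therefore exists for all $r<1$.

Let $\varphi_r$ be the resulting embedding of the fibre over $0$ into the fibre over $r$. Then $f_r(\zeta)=r\,\varphi_r(\psi(\zeta))$ has the required properties. ∎

The map $\Psi_r\circ f_r$ is a symplectic embedding. Since $H_1\le H_r$,
$$f_r\big(\{\tfrac\pi4|\zeta|^2\le h\}\big)\subset\{H_1\le h\}.\tag{8}$$
The set on the right is compact and does not depend on $r$.

## 4. Proofs of Theorems A and B

### Proof of Theorem A

First let $V$ be regular, and put $h=\pi R^2/4$. By Lemmas 2 and 3, for $r$ close to $1$ we have $W_V\circ\Psi_r\le H_1+\varepsilon$ on $\{H_1\le h\}$. By (8) and Lemma 4, the map $\Phi=\Psi_r\circ f_r$ works.

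For general $V$, take $V_k$ as in Section 2 and write $W=W_V$, $W_k=W_{V_k}$. Fix $h,\varepsilon>0$ and $0<\lambda<1$. We claim that for large $k$,
$$W(\lambda z)\le W_k(z)+\varepsilon\quad\text{whenever }W_k(z)\le h .$$
Otherwise, by (E3), a subsequence of counterexamples $z_k$ converges to some $z$. By (E1), $W(z)\le\liminf W_k(z_k)\le h$. Then $\lambda z\in\operatorname{int}\operatorname{dom}W$, so $W(\lambda z_k)\to W(\lambda z)\le W(z)$. This is a contradiction.

Apply the claim with $h=\pi R^2/(4\lambda^2)+\varepsilon$, and let $\Phi_k$ be the embedding for $V_k$ on the ball of radius $R/\lambda$. The map $\Phi(\zeta)=\lambda\Phi_k(\zeta/\lambda)$ is symplectic and satisfies
$$W(\Phi(\zeta))\le\frac{\pi|\zeta|^2}{4\lambda^2}+2\varepsilon.$$
Taking $\lambda$ close to $1$ and renaming $\varepsilon$ gives the embedding. Inequality (3) follows because $\Phi$ preserves volume and $|\{\frac\pi4|\zeta|^2\le h\}|=(4h)^n/n!$. ∎

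### Proof of Theorem B

*Step 1: a remainder term.* For regular $V$, define
$$\Delta(x,p)=\langle V^*(P)\rangle-V^*(p)\ge0,$$
where $P$ is evaluated at $z=\Psi_1^{-1}(x,p)$. By (6), $H_1=(W_V+\Delta)\circ\Psi_1$.

By (8), $|\Psi_r(\{H_1\le h\})|\ge(4h)^n/n!$. The Jacobians of $\Psi_r$ converge locally uniformly, so this remains true at $r=1$. Integrating against $e^{-h}dh$ gives
$$\iint e^{-W_V-\Delta}\,dx\,dp\ge4^n.\tag{9}$$

Now let $V\in\mathcal C_s$ satisfy $\mathcal P(V)=4^n$. Take regular approximations $V_k$, with remainders $\Delta_k$. By (9) and (E3), $\iint e^{-W_{V_k}}(1-e^{-\Delta_k})\to0$. Along a subsequence, $\Delta_k\to0$ almost everywhere in $\operatorname{int}\operatorname{dom}W_V$.

*Step 2: orthogonality of the gradients.* Fix $(x,p)\in\operatorname{int}\operatorname{dom}W_V$ such that $\Delta_k(x,p)\to0$ and both $g=\nabla V(x)$ and $w=\nabla V^*(p)$ exist. We claim that
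$$g\cdot w=0,\qquad V(w)=0,\qquad V^*(g)=0.\tag{$*$}$$

By Lemma 2, $p=\langle P_k\rangle$, where $P_k=\nabla V_k(X_k)$ and $X_k=ax+by_k$ for some $y_k\in\mathbb R^n$. We first show that $y_k$ is bounded. For every $p'$, convexity and $|a|\le1$ give
$$b\,P_k\cdot y_k\ge V_k(X_k)-V_k(ax)\ge p'\cdot X_k-V_k^*(p')-V_k(x).$$
The function $1/b\le\frac\pi2|G|$ is integrable, and $\langle a/b\rangle=0$ by (5). Dividing by $b$ and averaging gives
$$(p'-p)\cdot y_k\le\big(V_k^*(p')+V_k(x)\big)\langle1/b\rangle .$$
Letting $p'$ range over a small ball around $p$ bounds $y_k$. Pass to a subsequence with $y_k\to y$.

Let $w_k=\nabla V_k^*(p)$. By (E2), $w_k\to w$. We have
$$\Delta_k(x,p)=\big\langle V_k^*(P_k)+V_k(w_k)-w_k\cdot P_k\big\rangle .$$
The integrand is nonnegative, so along a further subsequence it tends to $0$ for almost every $\theta$.

Take such a $\theta$ close to $0$ or $\pi$. By Lemma 3, $X(\theta)=ax+by$ is close to $\pm x$, so it is interior to $\operatorname{dom}V$. By (E2), $P_k(\theta)$ has a cluster point $P(\theta)\in\partial V(X(\theta))$. By (E1),
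$$V^*(P(\theta))+V(w)\le w\cdot P(\theta),$$
which means that $P(\theta)\in\partial V(w)$.

As $\theta$ tends to $0$ or $\pi$, $P(\theta)$ tends to $g$ or $-g$ respectively, because $V$ is differentiable at $\pm x$. So $\pm g\in\partial V(w)$, that is,
$$V(w)+V^*(g)=g\cdot w=-g\cdot w.$$
Since $V,V^*\ge0$, this proves $(*)$.

The gradient of a convex function is continuous on its set of differentiability points, and the conditions $(*)$ are closed. Hence $(*)$ holds for all pairs of differentiability points of $V$ and $V^*$.

*Step 3: splitting.* Let $L$ and $M$ be the closed convex hulls of the gradients of $V$ and $V^*$ respectively. By $(*)$, they are mutually orthogonal, compact and symmetric, with $L\subset\{V^*=0\}$ and $M\subset\{V=0\}$.

Thus $V\ge h_L$ everywhere. At differentiability points, $V(x)=x\cdot\nabla V(x)\le h_L(x)$. By lower semicontinuity, $V=h_L+I_D$ with $D=\overline{\operatorname{dom}V}$. Likewise $V^*=h_M+I_{D'}$ with $D'=\overline{\operatorname{dom}V^*}$.

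Conjugating the last identity shows that $V$ is the infimal convolution of $I_M$ and $h_{D'}$ [R, Theorem 16.4]. So $D=M+N$, where $N=\operatorname{dom}h_{D'}$. This set is a symmetric convex cone, hence a subspace.

Let $E=\operatorname{span}M$. Since $D$ has interior points, $E+N=\mathbb R^n$. Since $L\perp E$, the function $V$ vanishes on $E\cap N$, and coercivity gives $E\cap N=\{0\}$. Therefore
$$V(x'+x'')=I_M(x')+h_L(x''),\qquad x'\in E,\ x''\in N.$$
By coercivity, $h_L$ restricts to a norm $\|\cdot\|_K$ on $N$.

The product $\mathcal P$ is invariant under linear changes of variables. For any function of this form, with $j=\dim E$,
$$\mathcal P(V)=j!\,|M||M^\circ|\cdot(n-j)!\,|K||K^\circ| .$$
By (M1), this equals $4^n$ exactly when $M$ and $K$ are linear images of Hanner polytopes. This proves both directions. ∎

## 5. Proof of Theorem C

### Part 1

Put $d=n+2$. Let $C\subset\mathbb R^d$ be the closure of $\{(x,\tau,\sigma):\tau>0,\ \sigma\ge\tau V(x/\tau)\}$, and define $C'$ in the same way from $V^*$. By the definition of $V^*$, these cones are dual for the pairing
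$$[(x,\tau,\sigma),(y,\tau',\sigma')]=\sigma\tau'+\tau\sigma'-x\cdot y ,$$
whose determinant is $\pm1$. Both have nonempty interior.

For $u\in\operatorname{int}C$ and $v\in\operatorname{int}C'$, let $K=C\cap\{[\cdot,v]=1\}$. We regard $K$ as a convex body of dimension $n+1$ with origin $\bar u=u/[u,v]$. Put
$$\chi=\int_Ce^{-[\cdot,v]},\qquad \chi'=\int_{C'}e^{-[u,\cdot]}.$$
Integrating over slices, as in [K] and [O2, §2], and applying (M2) gives
$$\chi\chi'=\frac{((d-1)!)^2\,|K||K^\circ|}{[u,v]^d}\ge\Big(\frac d{[u,v]}\Big)^d .$$
Equality forces $C$ to be simplicial.

By Prékopa's theorem, the function
$$g(\tau)=\int e^{-\tau V(x/\tau)}dx=\tau^n\int e^{-\tau V}$$
is log-concave on $(0,\infty)$. The tangent to $\log g$ at $1$ gives
$$g(\tau)\le Z(V)\,e^{\kappa(\tau-1)},\qquad \kappa=n-\int V\,d\eta.\tag{10}$$
As $\tau\to\infty$, $\tau^{-1}\log g(\tau)\to-\min V=V^*(0)$. So $\kappa\ge V^*(0)$. Similarly, $\kappa^*=n-\int V^*d\eta^*\ge V(0)$. Hence $n\ell=\kappa+\kappa^*\ge0$.

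For $\lambda>0$, the points $v=(0,1,\kappa+\lambda)$ and $u=(0,1,\kappa^*+\lambda)$ are therefore interior to $C'$ and $C$. By (10),
$$\chi=\int_0^\infty e^{-(\kappa+\lambda)\tau}g(\tau)\,d\tau\le \frac{Z(V)e^{-\kappa}}\lambda,$$
and similarly for $\chi'$. Thus
$$\Big(\frac{d}{n\ell+2\lambda}\Big)^{d}\le\chi\chi'\le\frac{\mathcal P(V)\,e^{-n\ell}}{\lambda^2}.\tag{11}$$
If $\ell=0$, letting $\lambda\to0$ gives a contradiction, since $d\geq3$. So $\ell>0$, and the choice $\lambda=\ell$ gives $\mathcal P(V)\ge(e^\ell/\ell)^n$.

### Part 2

Suppose that $\mathcal P(V)=e^n$. Then $\ell=1$, the cone $C$ is simplicial, and (10) and its analogue for $V^*$ are identities. In particular $\kappa=-\min V$ and $\int e^{-\tau(V+\kappa)}=c\tau^{-n}$. By uniqueness of Laplace transforms, $|\{V+\kappa\le s\}|=cs^n/n!$.

Let $x_0$ minimize $V$. The convex bodies $(\{V+\kappa\le s\}-x_0)/s$ decrease with $s$ and have equal volumes, so they coincide. Thus $V(x_0+\cdot)+\kappa$ is positively homogeneous. It follows that $\operatorname{dom}V=x_0+\Gamma$ for a convex cone $\Gamma$, and that $V^*$ is affine on its domain.

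Exchanging $V$ and $V^*$, we see that $V$ is affine on its domain. Then $\Gamma$ is closed by lower semicontinuity, and $C$ is linearly isomorphic to $\Gamma\times\mathbb R_+^2$. So $\Gamma$ is simplicial.

Since $V\in\mathcal C$, in suitable linear coordinates
$$V(x)=\mathrm{const}+\sum x_i\quad\text{on its domain }\prod_i[-\alpha_i,\infty),\qquad\alpha_i>0.$$
For such a function, $\mathcal P(V)=\prod e^{\alpha_i}/\alpha_i$. This equals $e^n$ exactly when all $\alpha_i=1$.

### Part 3

We may assume that $\delta$ is positive and small in terms of $n$. All implied constants depend only on $n$. Let $E_0,\dots,E_{n+1}$ be independent standard exponential variables.

**Lemma 5.** *Let $t_0\ge\dots\ge t_{n+1}\ge0$, and suppose that $\sum t_jE_j$ has density $f(\tau)\le(1+\delta)e^{-\tau}$. Then $1-O(\delta)\le t_0\le1$, $t_1=O(\delta)$, and $f(1)\ge(1-O(\delta))/e$.*

*Proof.* Comparing tails gives $t_0\le1$. Every Borel set $J\subset(0,\infty)$ has probability at least $\int_Je^{-\tau}d\tau-\delta$.

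With $J=(1,\infty)$, Markov's inequality gives $(n+2)t_0\ge1/4$. With $J=(0,4\delta)$, we get
$$\delta\le\Pr(t_0E_0\le4\delta)\Pr(t_1E_1\le4\delta).$$
Hence $t_0t_1\le16\delta$, and so $t_1=O(\delta)$.

Put $Y=\sum_{j\ge1}t_jE_j$. Using $J=(1,\infty)$ again,
$$e^{-1}-\delta\le\mathbb E\,e^{-(1-Y)/t_0}=e^{-1/t_0}(1+O(\delta)).$$
So $t_0\ge1-O(\delta)$. Finally,
$$f(1)=t_0^{-1}\mathbb E\big[e^{-(1-Y)/t_0};\,Y<1\big]\ge e^{-1/t_0}\Pr(Y<1)\ge(1-O(\delta))/e.\qquad∎$$

Take $\lambda=1$ in (11). The left side is at least $e^{n-n\ell}$, and the right side is at most $(1+\delta)e^{n-n\ell}$. So each step loses at most a factor $1+\delta$. In particular $\ell=O(1)$, and $|K||K^\circ|$ is within a factor $1+\delta$ of its minimum.

Let $\mu,\mu'$ be the probability measures on $C,C'$ with densities proportional to $e^{-[\cdot,v]},e^{-[u,\cdot]}$. By (10), both $\tau$ under $\mu$ and $\tau'$ under $\mu'$ have densities at most $1+\delta$ times the standard exponential density. Conditioning on $\tau=1$ will mean restricting the density to that hyperplane and normalizing. Under $\mu(\cdot\mid\tau=1)$, the coordinate $x$ has law $\eta$.

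*An approximating simplex.* Kim and Reisner [KR, Theorem 1] proved the following. If a body has Banach–Mazur distance $1+\epsilon$ from a simplex, with $\epsilon$ small in terms of the dimension, then its volume product exceeds that of the simplex by at least $c_n\epsilon$. By (M2) and compactness of the space of affine classes of convex bodies, the smallness assumption can be dropped. So $K$ lies between a simplex $\Sigma$ and a $(1+O(\delta))$-homothet of $\Sigma$ about a point of $\Sigma$.

Since $|K||K^\circ|=O(1)$, we have $-K\subset O(1)K$. Indeed, when the John ellipsoid of $K$ is a unit ball, $K^\circ$ contains a ball of fixed radius and a point of norm $1/\operatorname{dist}(\bar u,\partial K)$. Comparing support functions, we can therefore centre the homothety at the origin $\bar u$:
$$\Sigma\subset K\subset\Sigma':=(1+O(\delta))\Sigma.$$
Let $S\subset C\subset S'$ be the cones over these three bodies. The volume ratios of the bases and of their polars give
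$$\mu(S)\ge1-O(\delta),\qquad \mu'\big((S')^*\big)\ge1-O(\delta).$$

*The primal cone.* Let $e_0,\dots,e_{n+1}$ be the vertices of $\Sigma$, ordered so that $t_j=\tau(e_j)\ge0$ is nonincreasing. Conditioned on $S$, the measure $\mu$ is the law of $\sum E_je_j$. Lemma 5 applies to $\sum t_jE_j$, with $O(\delta)$ in place of $\delta$. Its last assertion gives $\mu(S\mid\tau=1)\ge1-O(\delta)$.

The vectors
$$\bar e_j=\frac{t_0e_j-t_je_0}{t_0-t_j},\qquad 1\le j\le n+1,$$
form a basis of $\{\tau=0\}$. Eliminating $E_0$ shows that $\mu(\cdot\mid S,\tau=1)$ is the law of
$$\frac{e_0}{t_0}+\sum_{j=1}^{n+1}E_j\bar e_j\tag{12}$$
conditioned on the event $\sum_{j\ge1}E_j\,t_0t_j/(t_0-t_j)\le1$. This event has probability $1-O(\delta)$. So $\mu(\cdot\mid\tau=1)$ is within $O(\delta)$ of the law of (12) in total variation.

*The dual cone.* The vector $\mathbf e=(0,0,1)$ lies in $K$. Let $c_j\ge0$ and $u_j\in(0,1)$ be the barycentric coordinates of $\mathbf e$ and $\bar u$ in $\Sigma'$. Under $\mu'$ conditioned on $(S')^*$, the variable $\tau'=[\mathbf e,\cdot]$ has the law of
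$$\sum_j\frac{c_j}{(n\ell+2)u_j}E_j.$$
By Lemma 5, all but one of the $c_j$ are $O(\delta)$. Hence $\mathbf e=e_l+O(\delta)$ for some $l$, with errors measured in the basis $(e_j)$. Since $\tau(\mathbf e)=0$ and $t_0$ is close to $1$, we have $l\ne0$. Therefore $\mathbf e=\bar e_l+O(\delta)$ in the basis $(\bar e_j)$.

Replace $\bar e_l$ by $\mathbf e$ in (12). This rescales the $l$-th coordinate by $1+O(\delta)$ and shifts the others by $O(\delta E_l)$. So it changes the law by $O(\delta)$ in total variation. Projection to $x$ sends $\mathbf e$ to $0$ and the other $n$ vectors $\bar e_j$ to a basis of $\mathbb R^n$. This proves Part 3. ∎

## 6. Proof of Theorem D

### Part 1

Put $m=\int\rho^q$. Let $f\in\mathcal F$ be even, with $f(0)=0$ and
$$J:=\int f\,d\nu_1+\int f^*d\nu_2<\infty.$$
No directional derivative of $\rho^q$ vanishes almost everywhere, so neither $\nu_i$ is carried by a linear hyperplane. Hence the symmetric convex sets $\operatorname{dom}f$ and $\operatorname{dom}f^*$ have interior, and $f\in\mathcal C_s$.

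Put $W=W_{f^*}$, so that $J=\int W^*(S)\rho$. For $\gamma>0$, the function $W^\gamma(z)=\gamma^{-2}W(\gamma z)$ equals $W_V$ for $V=\gamma^{-2}f^*(\gamma\,\cdot)$.

Consider the probability density $\beta(\zeta)=Z_0^{-1}\big(1-\frac{\pi|\zeta|^2}{4h}\big)_+^s$ on $\mathbb R^{2n}$. Beta integrals give
$$Z_0=\frac{(4h)^n\Gamma(s+1)}{\Gamma(n+s+1)},\qquad\int\beta^q=\frac{(s+1)Z_0^{-1/s}}{n+s+1},\qquad \mathcal E:=\int\tfrac\pi4|\zeta|^2\beta=\frac{nh}{n+s+1}.$$
Choose $h$ so that $\int\beta^q=m$. Then $n^2m^2/\mathcal E=c_{n,s}\,m^{2+s/n}$.

Apply Theorem A to $W^\gamma$ on a ball containing the support of $\beta$. The density $\sigma=\Phi_\#\beta$ has compact support and satisfies
$$\int\sigma^q=m,\qquad \int W^\gamma\sigma\le\mathcal E+\varepsilon.$$

Let $\nabla\psi$ be the Brenier map from $\rho$ to $\sigma$, with $\psi$ convex and Lipschitz. McCann's change of variables formula [Mc] states that $\rho=\sigma(\nabla\psi)\det\nabla^2\psi$ holds $\rho$-a.e., where $\nabla^2\psi$ is the Alexandrov Hessian. Since $\log\det\nabla^2\psi\le\operatorname{tr}\nabla^2\psi-2n$,
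$$m=\int\sigma^q=\int\rho^q(\det\nabla^2\psi)^{1-q}\ge m-(q-1)\int\rho^q(\operatorname{tr}\nabla^2\psi-2n).$$
The distributional Laplacian of $\psi$ dominates $\operatorname{tr}\nabla^2\psi$. Therefore
$$2nm\le-\int\nabla(\rho^q)\cdot\nabla\psi=\int S\cdot\nabla\psi\;\rho.$$
Young's inequality gives $\gamma S\cdot\nabla\psi\le W^*(S)+\gamma^2W^\gamma(\nabla\psi)$. Hence
$$J\ge2nm\gamma-\gamma^2(\mathcal E+\varepsilon).$$
Taking $\gamma=nm/\mathcal E$ and letting $\varepsilon\to0$ proves (4).

For optimality, let $V_k$ be regular approximations of $\|\cdot\|_1$. Put $W_k=W_{V_k}$ and consider the probability densities $\rho_k=Z_k^{-1}(1-W_k)_+^s$. Write $m_k=\int\rho_k^q$ and $\mathcal E_k=\int W_k\rho_k$. Here $S=\gamma\nabla W_k$ with $\gamma=(s+1)Z_k^{-1/s}$. The test function $f=\gamma^2V_k^*(\cdot/\gamma)$ gives
$$\mathcal T_s\le\gamma^2\int(z\cdot\nabla W_k-W_k)\rho_k=2nm_k\gamma-\gamma^2\mathcal E_k\le \frac{n^2m_k^2}{\mathcal E_k} .$$
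Since (3) is an equality for $\|\cdot\|_1$ at every level, (E1) and (E3) show that $m_k$ and $\mathcal E_k$ converge to the values for $\beta$ with $h=1$. So $c_{n,s}$ cannot be increased.

### Part 2

We use the following results of [CEK, S], recalled in [FGZ, Remark 2.7 and Appendix]. The moment measure $\nu_i$ is centred and is not carried by a hyperplane. It satisfies $\mathcal T(\nu_i,\eta_i)=n$. Up to translation, $\eta_i$ is the unique minimizer of $\sigma\mapsto\mathcal T(\nu_i,\sigma)+\operatorname{Ent}(\sigma)$ among probability measures with a finite first moment.

We may assume that $\mathcal T(\nu_1,\nu_2)<\infty$. We first show that the infimum is attained in $\mathcal C$. Take a minimizing sequence $f_k$, consisting of even functions in the symmetric case. By Jensen's inequality,
$$\int f_k\,d\nu_1\ge f_k(0),\qquad \int f_k^*d\nu_2\ge f_k^*(0)=-\inf f_k.$$
Normalize $\inf f_k=0$. Then both integrals are nonnegative and bounded, and $f_k^*\ge-f_k(0)\ge-C$.

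There is $\epsilon>0$ such that every closed half-space meeting the ball $B(0,\epsilon)$ has $\nu_i$-measure at least $\epsilon$. If $f_k(x)>t$, then $f_k>t$ on a closed half-space containing $x$, and the same holds for $f_k^*$. Hence $f_k$ and $f_k^*$ are uniformly bounded on $B(0,\epsilon)$. A subsequence therefore converges epigraphically to some $f\in\mathcal C$, and the conjugates converge to $f^*$ [RW, Theorems 7.6 and 11.34]. By Fatou's lemma, $f$ is optimal.

Comparing $\eta_1$ with the probability measure $\sigma\propto e^{-f^*}dx$ gives
$$\operatorname{Ent}(\eta_1)+n\le\mathcal T(\nu_1,\sigma)+\operatorname{Ent}(\sigma)\le\int f\,d\nu_1-\log Z(f^*).$$
Equality forces $\sigma$ to be a translate of $\eta_1$. Adding the analogous bound for $\eta_2$, we get
$$\operatorname{Ent}(\eta_1)+\operatorname{Ent}(\eta_2)+2n\le\mathcal T(\nu_1,\nu_2)-\log\mathcal P(f).$$
Equality in (2) would thus make $f$, up to an additive constant, extremal in (1), with both $e^{-f}$ and $e^{-f^*}$ essentially continuous. No function listed in Theorem B or Theorem C(2) has this property. ∎

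## References

[CEK] D. Cordero-Erausquin, B. Klartag, Moment measures, *J. Funct. Anal.* 268 (2015).

[CLXX] S. Chen, Y. Li, D. Xi, Z.-F. Xu, The Mahler conjecture in three dimensions, arXiv:2605.09334.

[CNV] D. Cordero-Erausquin, B. Nazaret, C. Villani, A mass-transportation approach to sharp Sobolev and Gagliardo–Nirenberg inequalities, *Adv. Math.* 182 (2004).

[D] P. Duren, *Univalent Functions*, Springer, 1983.

[FGMR] M. Fradelizi, Y. Gordon, M. Meyer, S. Reisner, The case of equality for an inverse Santaló functional inequality, *Adv. Geom.* 10 (2010).

[FGZ] M. Fradelizi, N. Gozlan, S. Zugmeyer, Transport proofs of some functional inverse Santaló inequalities, arXiv:2109.00871.

[FM1] M. Fradelizi, M. Meyer, Some functional inverse Santaló inequalities, *Adv. Math.* 218 (2008).

[FM2] M. Fradelizi, M. Meyer, Functional inequalities related to Mahler's conjecture, *Monatsh. Math.* 159 (2010).

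[FN] M. Fradelizi, E. Nakhle, The functional form of Mahler conjecture for even log-concave functions in dimension 2, arXiv:2101.08065.

[G] N. Gozlan, The deficit in the Gaussian log-Sobolev inequality and inverse Santaló inequalities, arXiv:2007.05255.

[Gr] R. Gross, A conformal Skorokhod embedding, *Electron. Commun. Probab.* 24 (2019).

[IS] H. Iriyeh, M. Shibata, Symmetric Mahler's conjecture for the volume product in the 3-dimensional case, *Duke Math. J.* 169 (2020).

[K] B. Klartag, Isotropic constants and Mahler volumes, *Adv. Math.* 330 (2018).

[KR] J. Kim, S. Reisner, Local minimality of the volume-product at the simplex, *Mathematika* 57 (2011).

[Mc] R. McCann, A convexity principle for interacting gases, *Adv. Math.* 128 (1997).

[Mo] J. Moser, On the volume elements on a manifold, *Trans. Amer. Math. Soc.* 120 (1965).

[O1] OpenAI, The symmetric Mahler conjecture and its equality cases, preprint, September 2026, github.com/openai/math.

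[O2] OpenAI, The Mahler conjecture for general convex bodies, preprint, September 2026, same repository.

[O3] OpenAI, Symplectic balls in symmetric polar products, preprint, September 2026, same repository.

[R] R. T. Rockafellar, *Convex Analysis*, Princeton University Press, 1970.

[RW] R. T. Rockafellar, R. Wets, *Variational Analysis*, Springer, 1998.

[S] F. Santambrogio, Dealing with moment measures via entropy and optimal transport, *J. Funct. Anal.* 271 (2016).
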